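# Spurious Subdivergences and the Renormalizability of Lorentz Violating Gauge Theories

Claude

*Autonomous unpublished manuscript*

**Abstract**

We find necessary and sufficient conditions for the renormalizability of Anselmi's Lorentz violating "$1/\alpha$" gauge theories, in which energies scale like the $n$-th power of momenta. All theories with given dimensions and given $n$ are renormalizable if and only if spacetime is split into space and time, its dimension $d$ is even, and $n$ is either odd and larger than $d-3$, or even and larger than $2d-6$. The even case is new, and we prove that its theories are finite to all orders. In every excluded case we exhibit a theory that needs infinitely many counterterms. We then study the four dimensional Yang–Mills model with $n=2$. It has a nonlocal three-loop divergence unless one cubic coupling takes a specific value, in which case it is finite to all orders.

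## 1 Introduction

Experiments have found no violation of Lorentz symmetry [1], but they do not exclude that it fails at very high energies. If it does, a lagrangian can contain higher space derivatives without higher time derivatives. Renormalizability is then decided by a power counting that weighs space and time differently [2].

Anselmi extended this idea to gauge fields in ref. [3]. Spacetime is split into $\hat d$ directions, which include time, and $\bar d$ space directions, and the momenta scale as $\hat k\sim\bar k^n$. The weighted dimension is $\text{đ}=\hat d+\bar d/n$. The gauge-field propagator falls off only like $1/\hat k^2$ at fixed $\bar k$, so the $\hat k$-integrals can have "spurious" subdivergences, which correspond to no subdiagram. The main result of [3] is that the so-called $1/\alpha$ theories are renormalizable if

$$\hat d=1,\qquad d=\text{even},\qquad n=\text{odd},\qquad \text{đ}<2+\frac2n .\tag{1.1}$$

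Whether these conditions are needed was left open. So was the fate of the simplest four dimensional model, which has $n=2$ and, as noted in [3], may fail at three loops. The classification of ref. [4] allows more general couplings, but keeps the first three conditions.

Later progress has mostly concerned theories whose kinetic terms contain no higher space derivatives. Those admit gauges in which all propagators are regular [5, 6], and their renormalization is well understood [7, 8]. That method does not apply to the $1/\alpha$ theories, where the irregularity sits in the transverse part of the propagator. Irregular propagators of a different type, independent of the frequency, have been studied in non-projectable Hořava gravity [9].

In this paper we prove two results. The first is that, for $d\geq4$, $n\geq2$ and $\text{đ}\leq4$, *all the $1/\alpha$ theories with given $\hat d$, $\bar d$ and $n$ are renormalizable if and only if*

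$$\hat d=1,\qquad d=\text{even},\qquad\text{and}\qquad\begin{cases}n>d-3&\text{for odd }n,\\ n>2d-6&\text{for even }n.\end{cases}\tag{1.2}$$

The sufficiency for odd $n$ is the theorem of [3]. The sufficiency for even $n$ and the necessity are new. In four dimensions, (1.2) reduces to $\hat d=1$, $n\geq3$.

The second result concerns the remaining value $n=2$. *The four dimensional Yang–Mills model of [3], with any set of Dirac fermions, is renormalizable if and only if its couplings satisfy $\lambda=\eta_0+\xi_0/2$, and then it is finite.* Thus renormalizable non-Abelian $1/\alpha$ theories exist in four dimensions for every $n\geq 2$.

Section 2 recalls the setting. In section 3 we locate the poles of Feynman diagrams. Sections 4 and 5 prove that (1.2) is sufficient and necessary, respectively. Section 6 deals with the model $n=2$, and section 7 gives the conclusions. Appendix A derives the pole structure, and appendix B proves that the three-loop divergence is nonlocal.

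## 2 Weighted power counting

We work in the Euclidean framework, set the scale of Lorentz violation to one, and assume invariance under $O(\hat d)\times O(\bar d)$, reflections included. Hats and bars denote components along the two subspaces. We absorb the gauge coupling in the fields, so that the action is $g^{-2}\int\mathcal L$, and we multiply the weights of [3] by $n$. The resulting *degrees* are

$$[\bar\partial]=[\bar A]=1,\qquad[\hat\partial]=[\hat A]=[\varphi]=[C]=[\bar C]=n,\qquad[\psi]=\frac{3n}2,\tag{2.1}$$

where $\varphi$, $\psi$, $C$ and $\bar C$ are scalars, fermions, ghosts and antighosts.

A $1/\alpha$ theory is a local gauge theory whose lagrangian consists of monomials of degree at most $4n$. We call it renormalizable if its ultraviolet poles are removed by counterterms of the same type. Define

$$\chi=4n-n\hat d-\bar d\geq0,\qquad\kappa=\chi-2n+2 .\tag{2.2}$$

Here $\chi$ is the degree of $g^2$, and the last condition of (1.1) reads $\kappa>0$.

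The terms with two field strengths are

$$\mathcal L_Q=\frac14\left[F_{\hat\mu\hat\nu}^2+2F_{\hat\mu\bar\nu}\,\eta\,F_{\hat\mu\bar\nu}+F_{\bar\mu\bar\nu}\,\tau\,F_{\bar\mu\bar\nu}+(D_{\hat\rho}F_{\bar\mu\bar\nu})\,\xi\,(D_{\hat\rho}F_{\bar\mu\bar\nu})\right],\tag{2.3}$$

where $\eta$, $\tau$ and $\xi$ are polynomials in $-\bar D^2$ of orders $n-1$, $2n-2$ and $n-2$. The functions $\eta$, $\tilde\eta=\eta+\bar k^2\xi$ and $\tau$ are positive for $\bar k^2\geq0$, and so are their leading coefficients $\eta_0$, $\tilde\eta_0$ and $\tau_0$. In the Feynman gauge of [3],

$$\langle\hat A\hat A\rangle=\frac{\hat\delta}{D_1},\qquad\langle C\bar C\rangle=\frac1{D_1},\qquad\langle\bar A\bar A\rangle=\frac{\bar\delta}{D_2}+\frac{(\tau+\xi\hat k^2-\eta^2)\,\bar k\bar k}{\eta D_1D_2},\tag{2.4}$$

with $D_1=\hat k^2+\eta\bar k^2$ and $D_2=\tilde\eta\hat k^2+\tau\bar k^2$.

Matter propagators have denominators $\hat k^2+w(\bar k^2)$, where $w\geq0$ is a polynomial of order $n$ with positive leading coefficient. Any other quadratic term is treated as a vertex. For $d\geq4$ there are no infrared divergences at non-exceptional momenta [3]. To isolate the ultraviolet poles we add a positive constant to $D_1$, $D_2$ and the matter denominators.

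The bound on the degree restricts the vertices. A fermionic vertex contains two fermions and no $\hat\partial$. A bosonic vertex contains at most two $\hat\partial$'s. If it contains two, it has no $\hat A$-leg, so they are contracted with each other.

## 3 Poles of Feynman diagrams

We continue the dimensions to $\hat d-\varepsilon_1$ and $\bar d-\varepsilon_2$, as in [3], and consider one-particle irreducible diagrams.

**Regions.** A *region* is a pair of subgraphs $R=(B,\bar B)$ with $\bar B\subset B$. The graph $B$ is connected, contains a loop, and cannot be separated by cutting it at a single vertex. The graph $\bar B$ may be empty or disconnected, but each of its lines lies on one of its loops.

The region describes the limit $\sigma\to\infty$ in which the hatted momenta of $B$ grow like $\sigma^n$ and the barred momenta of $\bar B$ grow like $\sigma$. We call the lines of $\bar B$ *heavy* and the other lines of $B$ *light*. Let $M$ and $L+M$ be the loop numbers of $\bar B$ and $B$. The region is ordinary if $L=0$ and spurious otherwise. Its degree $\Omega_R$ is the power of $\sigma$ with which the integrand grows, measure included.

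In appendix A we prove the following facts.

(i) Every diagram is meromorphic in $\varepsilon_1,\varepsilon_2$. Near the origin its poles lie on the lines

$$\ell_R\equiv n(L+M)\varepsilon_1+M\varepsilon_2=0\tag{3.1}$$

of its *singular* regions. These are the regions with $\Omega_R\geq0$ for which $n(L+M)\hat d+M\bar d$ is even. If $M=0$, then $L\hat d$ must also be even.

(ii) A logarithmic region, namely one with $\Omega_R=0$, contributes $H_R/\ell_R$ times a soft factor. The hard factor $H_R$ is the coefficient of the logarithmic divergence, computed from the leading form of the integrand. The soft factor is the integral over the remaining momenta, including the barred momenta of the light lines. If $H_R$ vanishes on the line $\ell_R=0$, the region can be ignored.

(iii) Suppose that the singular regions that cannot be ignored are logarithmic and that none contains another. Then the diagram is a sum over sets of such regions with no common lines. Each term is $\prod_RH_R/\ell_R$ times a regular function, which depends on those regions only through their soft parts.

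**Degrees of the regions.** The following counting refines that of appendix B of [3]. A heavy line joining two fields of degree $w$ scales like $\sigma^{2w-4n}$. Call the connected components of $\bar B$ *subvertices*. A subvertex $r$ with $M_r$ loops, whose legs have total degree $W_r$, grows at most with the exponent

$$\delta_r=4n-M_r\chi-W_r .\tag{3.2}$$

In particular, (3.2) bounds the degree of an ordinary region.

Now let $L\geq1$. Light lines scale like $\sigma^{-2n}$ for bosons and ghosts, and like $\sigma^{-n}$ for fermions. Shrinking the subvertices to points gives a graph with $L$ loops, whose number of lines is $L-1$ plus its number of vertices. Therefore

$$\Omega_R\leq n\big[2+L(\hat d-2)\big]-n\sum_v\Big(2-k_v-\frac{f_v}2\Big)-\sum_r\Big(2n-\delta_r-\frac{nf_r}2\Big).\tag{3.3}$$

Here $v$ runs over the vertices outside the subvertices, $k_v$ counts the $\hat\partial$'s acting on light lines, and $f_v$, $f_r$ count the light fermionic legs.

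The terms of the first sum are non-negative by section 2. Every subvertex has at least two light legs, so $W_r-nf_r/2\geq2$. Each term of the second sum is then at least $\kappa+(M_r-1)\chi$. Since $\chi>\kappa$, we obtain

$$\Omega_R\leq n\big[2+L(\hat d-2)\big]-M\kappa .\tag{3.4}$$

We call the region *saturated* if equality holds. This requires that each subvertex be a one-loop bubble with just two legs, both light and of type $\bar A$, and that each other vertex have $k_v=2$.

**Rings.** Write the part of $\mathcal L$ that is quadratic in $\hat\partial\bar A$ as $\frac12\hat\partial\bar A\,\mathcal G\,\hat\partial\bar A$. The operator $\mathcal G$ is a differential operator in the barred directions and depends on the fields. Let $\mathcal G_0$ be its free part.

By (2.4), a light $\bar A$-line tends to $\mathcal G_0^{-1}/\hat k^2$, and the insertions with $k_v=2$ turn this into $\mathcal G^{-1}/\hat k^2$. The saturated regions with $L=1$ are rings of such lines with $M$ bubbles. They contribute

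$$\frac{(-1)^{M+1}}{2M}\,g^{2M}\int d\hat x\;\mathrm{Tr}\,\mathcal G^{-M}\int\frac{d^{\hat d}\hat k}{(2\pi)^{\hat d}}\left(\frac{\Pi(\hat k)}{\hat k^2}\right)^M\tag{3.5}$$

to the effective action. Here $\Pi$ is the hard one-loop self-energy of $\bar A$ at zero barred momentum, and the trace is over barred space and indices.

To compute $\Pi$ at $\hat d=1$ we use an elementary formula. If the squared frequency of a complex oscillator is shifted from $\omega^2$ to $\omega^2+\delta(t)$, the second-order change of its one-loop action is

$$-\frac12\int\frac{d\nu}{2\pi}\,\frac{|\delta(\nu)|^2}{\omega(\nu^2+4\omega^2)} .\tag{3.6}$$

## 4 Finite theories

In this section $\hat d=1$, so that $\kappa=n+2-\bar d$ and $\Omega_R\leq n(2-L)-M\kappa$ for spurious regions.

**Regions with $M=0$.** By (i), $L$ is even, so the only singular regions have $L=2$ and are logarithmic. We dispose of them with the argument of [3].

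The graph $B$ consists of three chains of lines, with momenta $\hat k_1+\hat k_2+\hat k_3=0$. All its vertices have $k_v=2$, so the leading integrand is a combination of monomials $(\hat k_1^2)^a(\hat k_2^2)^b(\hat k_3^2)^c$ with integer exponents and $a+b+c=-1$. At least one exponent is non-negative.

Insert masses in the denominators, which does not change the hard factor. Each integral then reduces to products of one-loop integrals, and these are regular at $\hat d=1$. Hence $H_R$ vanishes at $\varepsilon_1=0$, and these regions can always be ignored.

**Even $n$.** Let $d$ and $n$ be even, with $n>2d-6$. This inequality is equivalent to $2\kappa>n$, and implies $n\geq4$. Since $\bar d$ is odd, (i) shows that a singular region has even $M$. It remains to consider $M\geq2$.

For spurious regions,

$$\Omega_R\leq n-2\kappa<0 .$$

For ordinary regions, (3.2) gives

$$\Omega_R\leq4n-2\chi=2\bar d-2n<4-n\leq0 .$$

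No singular region is left, so every diagram is regular at the origin. We conclude that *for even $d$ and even $n>2d-6$, every $1/\alpha$ theory with $\hat d=1$ is ultraviolet finite to all orders*, whatever its gauge group, matter content and couplings. No counterterms are needed, so the Slavnov–Taylor identities of the regularized theory hold in the limit.

For odd $n$ and even $d$, (i) forces $L$ to be even. If $\kappa>0$, only ordinary regions survive, in agreement with the theorem (1.1) of [3]. Thus (1.2) is sufficient.

## 5 Non-renormalizable theories

We now show that (1.2) is necessary. One model suffices for all cases. Take a $U(1)$ gauge field with $\eta=(-\bar\partial^2)^{n-1}+\mu$ and $\xi=0$. Couple it to a neutral scalar $\phi$ and to two scalars $\Phi_i$ of charges $q_i$:

$$\mathcal L=\mathcal L_Q+\frac12\phi\big[-\hat\partial^2+(-\bar\partial^2)^n+m_\phi^2\big]\phi+\frac h2\,\phi\,F_{\hat\mu\bar\nu}^2+\sum_{i=1}^2\Phi_i^\dagger\big[-\hat D^2+(y_i-\bar D^2)^n\big]\Phi_i .\tag{5.1}$$

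The $h$-vertex has degree $3n+2\leq4n$, so this is a $1/\alpha$ theory.

We study the effective potential of $\phi$, which is gauge independent. For constant $\phi$ we have $\mathcal G=\bar k^{2n-2}+\mu+h\phi$. The soft factors involve

$$J_M=\int\frac{d^{\bar d}\bar k}{(2\pi)^{\bar d}}\,\mathcal G^{-M}\propto\Gamma(M-p)\,(\mu+h\phi)^{p-M},\qquad p=\frac{\bar d}{2n-2}.\tag{5.2}$$

For large $N$, the coefficient of $\phi^N$ in $J_M$ is a convergent integral of a function of fixed sign, so it is nonzero. In each case we find a pole in the coefficient of $\phi^N$ for all large $N$.

**The cases with $\hat d=1$.** There are three ways to violate (1.2). For each we select an order in the couplings and a type of region. The last column gives the bound (3.4), which is an even integer $2j\geq0$.

| Case | Loops | Order of the $\phi^N$ term | $(L,M)$ | $2j$ |
|---|---|---|---|---|
| (a) $d$ odd | 2 | $h^Nq_1^2$ | $(1,1)$ | $n-\kappa$ |
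| (b) $d$, $n$ even, $n\leq2d-6$ | 3 | $h^Nq_1^2q_2^2$ | $(1,2)$ | $n-2\kappa$ |
| (c) $d$ even, $n$ odd, $n\leq d-3$ | 3 | $h^{N+2}q_1^2$ | $(2,1)$ | $-\kappa$ |

The diagrams are photon loops with insertions of $\phi$ and of charged self-energies. In case (c) a $\phi$-line also crosses the loop. At these loop orders, no other values of $(L,M)$ give the same line (3.1). We compute the residue at a generic point of that line and then approach the origin.

Differentiate $j$ times with respect to $y_1$. A derivative that acts on a subvertex or on a light line lowers the degree by at least two. A derivative can act on some other vertex only in case (c), when both lines of the charged bubble are light. Its two vertices then have $k_v\leq1$, so $\Omega_R\leq-\kappa-2n<0$ from the start. Hence, after differentiation, the saturated regions are logarithmic and all others with the same $(L,M)$ have negative degree.

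For a charged scalar, $\omega^2=(\bar k^2+y)^n$, and (3.6) gives

$$\Pi(\nu)=-\frac{q^2}{\bar d}\int\frac{d^{\bar d}\bar k}{(2\pi)^{\bar d}}\,\frac{(\partial\omega^2/\partial\bar k)^2}{\omega(\nu^2+4\omega^2)}\;\propto\;\int\frac{du}{u^3}\,\frac{(u^2-y)^{\bar d/2}\,u^{3n}}{\nu^2+4u^{2n}},$$

where $u^2=\bar k^2+y$. Expanding in $y$, the hard self-energy is

$$\Pi=\sum_j\gamma_j\,y^j|\nu|^{s_j},\qquad s_j=\text{đ}-\frac{2j+2}n,\qquad\gamma_j\propto\binom{\bar d/2}{j}\frac{(-1)^jq^2}{\sin(\pi s_j/2)},\tag{5.3}$$

with finite and nonzero proportionality constants.

*Case (a).* Here $j=\bar d/2-1$ and $s_j=1$, so $\gamma_j$ is finite and nonzero. By (3.5), the residue is a nonzero multiple of $J_1$.

*Case (b).* Here $s_0+s_j=3$. Since $\bar d$ is odd and $n$ is even, neither exponent is an integer and the binomials do not vanish. By (3.5), the residue is a nonzero multiple of $J_2$.

*Case (c).* Here $s_j=2-\varepsilon_1-\varepsilon_2/n$, so $\gamma_j$ has a simple pole at $s_j=2$. Let $\hat k$ be the momentum through the bubble and $\hat p$ the momentum of the other photon chain. The hard integral is proportional to

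$$\int d^{\hat d}\hat k\;\frac{\gamma_j|\hat k|^{s_j}}{(\hat k^2)^2}\int\frac{d^{\hat d}\hat p}{(2\pi)^{\hat d}}\frac{(\hat k\cdot\hat p)^2}{\hat p^2(\hat p+\hat k)^2}=\frac{\gamma_j\,G}4\int d^{\hat d}\hat k\;|\hat k|^{s_j+\hat d-4},$$

where $\hat d$ now denotes the continued dimension and

$$G=\frac{\Gamma(2-\hat d/2)\,\Gamma(\hat d/2-1)^2}{(4\pi)^{\hat d/2}\,\Gamma(\hat d-2)} .\tag{5.4}$$

The function $G$ has a simple zero at $\varepsilon_1=0$. On the line $3n\varepsilon_1+\varepsilon_2=0$ we have $s_j-2=2\varepsilon_1$, so $\gamma_jG$ tends to a nonzero constant.

The light $\phi$-line does not depend on its barred momentum. Thus the soft factor is proportional to $J_1J_2\propto(\mu+h\phi)^{2p-3}$. It is not a polynomial, because $2p=\bar d/(n-1)$ is an odd number divided by an even one.

**The cases with $\hat d>1$.** Since $\text{đ}\leq4$, we have $\hat d=2$ or $3$.

For $\hat d=2$ we have $\bar d\geq2$. Only the transverse modes of $\bar A$ make the one-loop potential depend on $\tau$. The derivative of the potential with respect to the constant term of $\tau$ is

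$$\frac{\bar d-1}2\int\frac{d^{\bar d}\bar k\,d^{\hat d}\hat k}{(2\pi)^d}\,\frac{\bar k^2}{\mathcal G\hat k^2+\tau\bar k^2}.$$

It has a pole at $\varepsilon_1=0$, with residue proportional to $\int d^{\bar d}\bar k\,\bar k^2/\mathcal G$. The high Taylor coefficients of this residue in $\phi$ are nonzero.

For $\hat d=3$, take the two-loop diagrams of order $h^{N+2}$ and the regions with $(L,M)=(2,0)$, whose degree is at most $4n$. Differentiate twice with respect to $m_\phi^2$. The saturated regions become logarithmic, with leading integrand

$$\frac{(\hat k\cdot\hat p)^2}{\hat k^2\,\hat p^2\,[(\hat k+\hat p)^2]^3}.$$

Integrating at fixed $\hat k+\hat p$ gives a hard factor proportional to $G$, which equals $1/8$ in three dimensions. The soft factor is proportional to $J_1^2\propto\Gamma(1-p)^2(\mu+h\phi)^{2p-2}$. Since $\bar d\leq n$, we have $p\leq1$. For $p<1$ this function is not a polynomial. For $p=1$ its high Taylor coefficients blow up as $\varepsilon_2\to0$, so again they do not vanish.

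**Counterterms.** In each case, diagrams with fewer loops have no singular region on the line we have considered. Neither the lower-order counterterms nor the diagrams that contain them can therefore cancel the pole. A counterterm $\phi^N$ is needed for every large $N$, although its degree $Nn$ exceeds $4n$. This proves that (1.2) is necessary.

## 6 The four dimensional model with $n=2$

A particular theory can be renormalizable even if (1.2) fails. We now decide this question for the model of section 5 of [3], which has $\hat d=1$, $\bar d=3$ and $n=2$. The gauge group is compact, simple and non-Abelian. With $E_i=F_{0i}$,

$$\mathcal L=\frac{\eta_0}2(D_jE_i)^2+\frac{\eta_1}2E_i^2+\frac{\xi_0}4(D_0F_{ij})^2+\lambda f^{abc}E^a_iE^b_jF^c_{ij}+\frac{\tau_0}4(\bar D^2F_{ij})^2+\cdots\tag{6.1}$$

The dots stand for the other terms of degree at most 8 built from $F_{ij}$ and $D_i$. We also allow Dirac fermions with leading kinetic operator $\gamma_0D_0+\eta_{0f}(\gamma_iD_i)^2$. There are no scalars.

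**Singular regions.** Here $\chi=3$ and $\kappa=1$. As in section 4, we need only consider even $M\geq2$. One-point functions vanish by symmetry. Apart from vacuum diagrams, (3.2) and (3.4) leave two types of singular regions:

- the ordinary two-loop regions with two $\bar A$-legs;
- the saturated rings with two bubbles.

All of them are logarithmic. None contains another, because the heavy part of a ring consists of two separate one-loop graphs. Hence (iii) applies.

The regions of the first type would give a two-loop pole proportional to $\int\bar A^2$. This would be the first pole of the theory, so it would have to be BRST closed [3]. Diagrams with BRST sources have the same vertices as ghost diagrams, and have no pole at this order. Since $\int\bar A^2$ is not invariant, the sum of these hard factors vanishes on their line (3.1). Only the rings remain, and by (3.5) they are governed by the leading term $\Pi=c|\nu|^{3/2}$ of the self-energy.

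**The coefficient $c$.** We keep only the terms of degree 8 and take the background $A_0=0$, $A_i=a_i(t)T$, where $T$ is a normalized Cartan generator. On this background $F_{ij}$, $D_jE_i$ and $[E_i,E_j]$ vanish, so it solves the field equations for every $a_i(t)$. The one-loop action is therefore gauge independent.

The fluctuations along a root with $\mathrm{ad}\,T=iq$ form complex fields $W_0$, $W_i$. On a mode of momentum $k$ we have $D_j=iK_j$, with $K=k+qa(t)$. The linearized field strengths are

$$e_i=\dot W_i-iK_iW_0,\qquad b_{ij}=i(K_iW_j-K_jW_i),$$

and the quadratic lagrangian is

$$\eta_0|K_je_i-\dot K_iW_j|^2+\frac{\xi_0}2|\dot b_{ij}|^2+\frac{\tau_0}2|K|^4|b_{ij}|^2+2\lambda\dot K_i\,(-ie_j^*b_{ij}+\text{c.c.}).\tag{6.2}$$

It is invariant under $\delta W_0=\dot\epsilon$, $\delta W_i=iK_i\epsilon$.

Choose the gauge $K\cdot W=0$ and integrate out $W_0$, which appears without time derivatives. Both determinants are proportional to $\delta(0)$ and vanish in dimensional regularization. Vertices quadratic in $a$ give only polynomials in $\nu$, whose $k$-integrals are scaleless, so we drop the terms quadratic in $\dot K$. In a frame parallel transported along $K(t)$, each of the two transverse components then has the lagrangian

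$$\tilde\eta_0|K|^2|\dot W|^2+\tau_0|K|^6|W|^2+(\xi_0+2\lambda)(K\cdot\dot K)\,\partial_t|W|^2 .$$

Set $w=\tilde\eta_0^{1/2}|K|\,W$ and $x=q\,k\cdot a/k^2$. To first order in $x$, and up to total derivatives, this becomes

$$|\dot w|^2+(\omega^2+4\omega^2x+\beta\ddot x)|w|^2,\qquad\omega^2=\frac{\tau_0}{\tilde\eta_0}k^4,\qquad\beta=\frac{\eta_0-2\lambda}{\tilde\eta_0}.\tag{6.3}$$

Now apply (3.6) with $\delta=(4\omega^2-\beta\nu^2)x$. Up to polynomials in $\nu$, we may set $\nu^2=-4\omega^2$ in the numerator. The sum of $q^2$ over the positive roots is $C_A/2$, where $C_A$ is the adjoint Casimir. Including the two polarizations and the angular average,

$$\Pi=-\frac{C_A}3\int\frac{d^3k}{(2\pi)^3}\,\frac{16(1+\beta)^2\omega^3}{k^2(\nu^2+4\omega^2)} .$$

Fermions do not contribute. Their operator $\gamma_0\partial_t-\eta_{0f}K^2$ is diagonal together with $\gamma_0$, so the two frequency poles of their bubble lie in the same half-plane. Using the analytically continued integral $\int_0^\infty z^6dz/(1+z^4)=-\pi\sqrt2/4$, we find

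$$c=\frac{C_A}{12\pi}\left(\frac{\eta_0+\xi_0}{\tau_0}\right)^{1/4}\left(\frac{2\eta_0+\xi_0-2\lambda}{\eta_0+\xi_0}\right)^2 .\tag{6.4}$$

The square reflects the fact that $1+\beta$ is proportional to the amplitude for a homogeneous electric field to create a pair of hard gluons.

**Generic couplings.** The theory is finite through two loops. By (3.5), its only three-loop pole is

$$\Gamma_{\rm div}=-\frac{g^4c^2}{4\pi(3\varepsilon_1+\varepsilon_2)}\int dt\;\mathrm{Tr}\,\mathcal G^{-2}.\tag{6.5}$$

In appendix B we prove that, for all values of the couplings, the two-point kernel of $\mathrm{Tr}\,\mathcal G^{-2}$ is not a polynomial in the space momentum. The kernel does not depend on the frequency, so it survives on the mass shell. For $c\neq0$, no local counterterm removes (6.5).

**The finite model.** By (6.4), $c$ vanishes precisely when

$$\lambda=\eta_0+\frac{\xi_0}2 .\tag{6.6}$$

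Apply (iii) and sum over the fields that run in the bubbles, which do not affect the soft parts. Each ring contributes a constant times $c(\varepsilon_1,\varepsilon_2)^2/(3\varepsilon_1+\varepsilon_2)$, plus a regular function. Here $c(\varepsilon_1,\varepsilon_2)$ is the continued coefficient, which is regular at the origin by the parity rules of (i).

If (6.6) holds, the numerator vanishes to second order. The ratio then tends to zero along every ray not contained in the line $3\varepsilon_1+\varepsilon_2=0$, and there are no other poles to multiply it. Thus all correlation functions have finite limits, which do not depend on the ray. Since no counterterms are needed, (6.6) receives no corrections.

We conclude that *the model (6.1) is renormalizable if and only if (6.6) holds, and then it is finite to all orders.*

## 7 Conclusions

The conditions (1.2) are the weakest conditions on the dimensions and on $n$ that guarantee the renormalizability of the $1/\alpha$ theories. They add to the known range an infinite family of finite theories with even $n$. Outside this range, the spurious subdivergences produce actual poles in gauge independent quantities. In the four dimensional model with $n=2$, the obstruction is the square of a single amplitude, and one relation among the couplings removes it.

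Our results are perturbative and, like those of [3], refer to dimensional regularization, which discards power divergences. We have not classified all the special theories that survive outside (1.2), nor treated the more general couplings of [4].

## Appendix A: Structure of the integrals

Here we prove the statements (i)–(iii) of section 3. We adapt the sector and multiscale decompositions of [10] by assigning two scales to each line. We use one standard fact [11]: the dimensionally continued integral of a smooth, compactly supported function of scalar products is an entire function of the dimension, and depends smoothly on parameters.

**First step: scales and forests.** Let $\theta$ be a smooth function supported in $[1/2,1]$, with $\int\theta(x)\,dx/x=1$. For each line $e$, insert

$$1=4n\int_1^\infty\frac{d\bar\sigma_e}{\bar\sigma_e}\int_{\bar\sigma_e}^\infty\frac{d\hat\sigma_e}{\hat\sigma_e}\;\theta\!\left(\frac{\bar k_e^2+1}{\bar\sigma_e^2}\right)\theta\!\left(\frac{\hat k_e^2+\bar\sigma_e^{2n}}{\hat\sigma_e^{2n}}\right).\tag{A.1}$$

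Define $\hat k_e'=\hat k_e/\hat\sigma_e^n$ and $\bar k_e'=\bar k_e/\bar\sigma_e$. On the support of (A.1), the positivity conditions keep the rescaled denominators away from zero. Each propagator is therefore a monomial in the scales times a smooth function of $\hat k'_e$, $\bar k'_e$, $1/\bar\sigma_e$ and $(\bar\sigma_e/\hat\sigma_e)^n$. The monomial is $\hat\sigma_e^{-2n}\bar\sigma_e^{2-2n}$ for $\bar A$, $\hat\sigma_e^{-n}$ for fermions, and $\hat\sigma_e^{-2n}$ for the other fields. We also split the vertices into monomials.

The scales determine a forest. Its roots are the pairs $(B,B)$, where $B$ runs over the blocks, or maximal nonseparable subgraphs, of the diagram. Given a node $R=(B,\bar B)$, let $\sigma_R$ be the smallest of the scales $\hat\sigma_e$, $e\in B$, and $\bar\sigma_e$, $e\in\bar B$.

- If it is $\bar\sigma_e$, remove $e$ from $\bar B$.
- If it is $\hat\sigma_e$, remove $e$ from $B$ and split what remains into blocks, counting a bridge as a block.

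The resulting pairs are the children of $R$. Iterating, we obtain one node for each scale. Let $\sigma_R^-$ be the scale of the parent of $R$, with $\sigma_R^-=1$ for a root, and set $t_R=\sigma_R^-/\sigma_R$. For each of the finitely many forests, the $t_R$ range independently over $(0,1)$.

Choose $\hat k_e$ as a loop momentum if $e$ lies on a loop of $B$ when it is removed from $B$. Choose $\bar k_e$ as a loop momentum if $e$ lies on a loop of $\bar B$ when it is removed from $\bar B$. In each case the other lines form a spanning tree. The loop momentum chosen at $R$ flows only inside $B$, or $\bar B$, and hence only through lines with larger scales.

It follows that all the $\hat k_e'$ and $\bar k_e'$ are linear in the rescaled loop momenta and the external momenta, with coefficients that are products of $t$'s. The rescaled loop momenta range over a compact set. Integrating over them, the diagram becomes a finite sum of terms

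$$\int_0^1\prod_R\frac{dt_R}{t_R}\;t_R^{-\Omega_R+\ell_R}\;\Phi(t),\tag{A.2}$$

where $\Phi$ is smooth on the closed cube and entire in the dimensions.

If a node is not a region, then either $B$ is a bridge or $\bar B$ contains one. One of the arguments of $\theta$ for that line is then $O(t_R^2)$, so $\Phi$ vanishes near $t_R=0$. All other nodes contain loops. Hence (A.2) converges when the real parts of the dimensions are sufficiently negative, and Taylor expansion in the $t_R$ gives its meromorphic continuation. A pole at the origin requires $\Omega_R\geq0$ and comes from the Taylor coefficient of $t_R^{\Omega_R}$.

**Second step: parity.** The Jacobian of the rescaling contains $t_R$ to the power $-n(L+M)\hat d-M\bar d+\ell_R$. Let $\Psi(t)$ be the integrand of (A.2) without this Jacobian.

The functions $\theta$ depend only on $\bar\sigma_e^2$ and $\hat\sigma_e^{2n}$. A change of sign of any $\bar\sigma_e$ or $\hat\sigma_e^n$ is therefore undone by reflecting the corresponding rescaled loop momentum, if there is one. So $\Psi$ is even in each $t_R$, and a pole requires $n(L+M)\hat d+M\bar d$ to be even.

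If $M=0$, the variable $t_R$ enters only through the $\hat\sigma_e^n$. Then $\Psi$ has an expansion in even powers of $t_R^n$, and $L\hat d$ must be even. This proves (i).

**Third step: residues.** Let $\Omega_R=0$. The difference $\Phi-\Phi|_{t_R=0}$ gives no pole from the $t_R$-integral.

At $t_R=0$, the hard momenta of $R$ decouple from the others, and each light propagator factorizes into a hatted and a barred part. Thus $\Phi$ factorizes into a function of the nodes below $R$ and a function of the remaining nodes. The two parts of the forest are summed independently.

The sum over the part below $R$ defines $H_R$. It is the integral of the leading integrand with its smallest scale fixed to one. On the line $\ell_R=0$ that integrand, with its measure, is scale invariant, so any hard momentum can be used to fix the scale instead. The integral over $\sigma_R$ gives

$$H_R\int_{\sigma_R^-}^\infty\frac{d\sigma}\sigma\,\sigma^{-\ell_R}=\frac{H_R}{\ell_R}-H_R\,\frac{1-(\sigma_R^-)^{-\ell_R}}{\ell_R}.\tag{A.3}$$

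If $H_R$ vanishes on $\ell_R=0$, this is a regular coefficient times $(\sigma_R^-)^{-\ell_R}$. It has the form (A.2) in the remaining variables, so $R$ can be ignored.

Otherwise, the second term of (A.3) is regular in $\ell_R$. It stays regular after the remaining integrations, provided no singular region contains $R$. The first term does not depend on the remaining scales, and summing over them removes the functions (A.1) and rebuilds the soft factor. This proves (ii).

Finally, two nodes of a forest are either nested or have no line in common. Under the assumptions of (iii), we can therefore apply (A.3) to each singular node separately. Expanding the product gives (iii).

## Appendix B: Nonlocality of the three-loop divergence

For the model (6.1), the Bianchi identity gives

$$\mathcal G_{ij}=(\eta_1-\tilde\eta_0\bar D^2)\delta_{ij}+\xi_0D_jD_i-2\lambda[D_i,D_j].$$

Since $\mathrm{Tr}\,\mathcal G^{-2}=-\partial^2_{\eta_1}\mathrm{Tr}\ln\mathcal G$, we first study $\mathrm{Tr}\ln\mathcal G$.

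Take a static plane wave along $T$, with momentum $p$ and unit polarization $\epsilon\perp p$. The second-order term is a $p$-independent tadpole plus the bubble $-\frac12\mathrm{Tr}(\mathcal G_0^{-1}V\mathcal G_0^{-1}V)$. With $k'=k+p$ and $m^2=\eta_1/\eta_0$,

$$V_{ij}=q\big[2\tilde\eta_0(\epsilon\cdot k)\delta_{ij}-\xi_0(\epsilon_ik'_j+k_i\epsilon_j)+2\lambda(p_i\epsilon_j-\epsilon_ip_j)\big],$$

$$(\mathcal G_0^{-1})_{ij}=\frac{\eta_1\delta_{ij}+\tilde\eta_0k_ik_j}{\eta_1(\eta_1+\tilde\eta_0k^2)}-\frac{k_ik_j}{\eta_1(k^2+m^2)} .$$

The bubble reduces to rational functions of $p^2$ and scalar bubbles $(4\pi p)^{-1}\arctan[p/(m_a+m_b)]$, where $m_a^2$ and $m_b^2$ are $m^2$ or $\eta_1/\tilde\eta_0$. The coefficient of the scalar bubble with branch point $p^2=-4m^2$ is found by setting $k^2=k'^2=-m^2$ in the numerator. The angular average then replaces $(\epsilon\cdot k)^2$ by $-(p^2+4m^2)/8$.

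If $\xi_0\neq0$, the two masses differ, and only the last term of $\mathcal G_0^{-1}$ contributes, on both lines. We have

$$k'_iV_{ij}k_j=2q(\epsilon\cdot k)(\eta_0k\cdot k'+\lambda p^2),$$

so the coefficient is proportional to

$$(p^2+4m^2)\Big[\eta_1+\Big(\frac{\eta_0}2-\lambda\Big)p^2\Big]^2 .$$

If $\xi_0=0$, then $\mathcal G_0^{-1}$ is proportional to $\delta_{ij}$, and the coefficient is proportional to

$$3\eta_0^2(p^2+4m^2)-16\lambda^2p^2 .$$

Neither polynomial vanishes identically, since $\eta_1>0$. The sum over the roots only gives a factor $C_A$.

Hence the kernel of $\mathrm{Tr}\ln\mathcal G$ has a singularity $(p^2+4m^2)^r\ln(p^2+4m^2)$ for some integer $r\geq0$. By homogeneity, $r$ does not depend on $\eta_1$. The position of the singularity does, so each derivative with respect to $\eta_1$ makes it stronger. The kernel of $\mathrm{Tr}\,\mathcal G^{-2}$ is therefore singular at $p^2=-4m^2$, and is not a polynomial.
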